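\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}

\allowdisplaybreaks[4]

\begin{document}

\title{Stable Non-Scattering and\\ a Critical Depth in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in the hyperbolic spaces $\Hn$ non-scattering is a stable phenomenon which needs no symmetry. We exhibit a class of analytic domains for which every positive transmission eigenvalue is a non-scattering energy, provided that the potential is a nonzero constant, or suitably analytic, down to a depth slightly larger than $\log2$. Below this depth the potential is an arbitrary bounded function. The class contains all large parallel bodies of analytic convex sets, and comes within a bounded distance of every compact convex set. This gives open sets of media with infinitely many non-scattering energies. The depth is sharp: a generic perturbation reaching slightly higher, or a corner buried there, leaves no non-scattering energies at all. For a ball of any radius $R$ the critical depth is exactly $R-\log\cosh R$.

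\medskip
\noindent{\bf Keywords}: hyperbolic geometry; non-scattering; interior transmission problem; analytic continuation

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 35P25, 58J50, 35R30, 35B60, 35A20
\end{abstract}

\section{Introduction and main results}

Our subject is the question of when a transmission eigenvalue is a non-scattering energy. Subsection~\ref{euclid} recalls its Euclidean history, and Subsection~\ref{hyper} sets up the hyperbolic problem and states our five theorems. The analytic tools are developed in Section~\ref{complex}. The three theorems on the critical depth are proved in Section~\ref{nonscat}, and the two existence theorems in Sections \ref{domains} and~\ref{forms}.

\subsection{Background: the question in $\mathbb R^n$}\label{euclid}

\paragraph{Non-scattering energies and transmission eigenvalues.} An energy is non-scattering for a potential supported in $\overline\Omega$ if some nonzero Herglotz wave of that energy has a vanishing far-field pattern. These energies are the ones that the linear sampling method \cite{CK} must avoid. Restricting the incident and total waves to $\Omega$ shows that each of them is a transmission eigenvalue. Conversely, a positive transmission eigenvalue is a non-scattering energy precisely when the free part of an eigenfunction continues from $\Omega$ to a Herglotz wave. Positive transmission eigenvalues exist in great generality \cite{PS,CGH}, so everything depends on this continuation. For radial media it follows by separating variables \cite{CM}.

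\paragraph{Singularities scatter.} Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a corner rules out non-scattering energies altogether; see also \cite{EH,PSV}. Cakoni and Vogelius \cite{CV1}, and Salo and Shahgholian \cite{SaSh}, then showed by free boundary methods that a non-scattering medium with an analytic contrast and a Lipschitz boundary has an analytic boundary wherever the contrast and the incident wave are nonzero.

\paragraph{Analytic media.} This leaves the analytic media. Their eigenfunctions continue a little past the boundary \cite{MN}, and the survey \cite{CV2} singles out the question of whether, or when, they continue to the whole space. The results on it point towards rigidity. For large classes of non-radial domains, plane waves always scatter \cite{HV}, and a fixed direction or Herglotz density is non-scattering at only finitely many energies \cite{VX,Xiao}. In the plane a non-scattering wave has to satisfy a hierarchy of conditions at complex points of the boundary \cite{Hov}. There are non-radial examples, such as those in \cite{SaSh,CHLX}, but they rely on a contrast tailored to one wave, or on special shapes and a contrast in the leading coefficients.

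\subsection{Non-scattering in $\mathbb H^n$}\label{hyper}

\paragraph{The setting.} We use the framework of Bl{\aa}sten and Vesalainen \cite{BV}, who proved that corners scatter in $\Hn$ as they do in $\R^n$. We shall see that on the question above the hyperbolic theory has an answer of its own.

Let $n\geqslant2$, and let $H_0=-\Delta_{\Hn}-(n-1)^2/4$. A \emph{chart} is an isometry of $\Hn$ onto the upper half-space model, with coordinates $\langle x',x_n\rangle\in\R^{n-1}\times\R_+$. We write $r$ for the distance to a fixed origin, and $\mathrm d\mu$ for the hyperbolic measure. The space $B^\ast(\Hn)$ is defined by
\[
\norm u_{B^\ast}^2=\sup_{R>e}\frac1{\log R}\int\limits_{1/R}^R\int\limits_{\R^{n-1}}\abs u^2\,\mathrm dx'\,\frac{\mathrm dx_n}{x_n^n}<\infty,
\]
and $\mathring B^\ast(\Hn)$ consists of those $u$ for which the expression under the supremum tends to zero as $R\longrightarrow\infty$. Since $e^{-r}\leqslant Cx_n/(1+\abs{x'}^2)$, a function $u\in L^2_{\mathrm{loc}}(\Hn)$ belongs to $B^\ast(\Hn)$ as soon as
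\begin{equation}\label{decay}
u=O(e^{-(n-1)r/2})\qquad\text{as $r\longrightarrow\infty$.}
\end{equation}
Potentials are real, bounded and compactly supported. We fix $\nu\in\{0,1\}$, corresponding to Schr\"odinger and Helmholtz scattering respectively, and consider the equations
\begin{equation}\label{eqs}
(H_0+\lambda^\nu V-\lambda)\,v=0,\qquad(H_0-\lambda)\,w=0.
\end{equation}

\begin{definition}
A number $\lambda\in\R_+$ is a non-scattering energy for $V$ if \eqref{eqs} has nonzero solutions $v,w\in B^\ast(\Hn)$ with $v-w\in\mathring B^\ast(\Hn)$. It is a transmission eigenvalue for $V$ and a bounded open set $\Omega$ if \eqref{eqs} has nonzero solutions $v,w\in L^2(\Omega)$ with $v-w\in H^2_0(\Omega)$.
\end{definition}

All our domains $\Omega$ are smooth and convex, and $V$ vanishes outside $\Omega$. By the Rellich type theorem \cite[Theorem 2.10]{IK} and unique continuation, a non-scattering pair then satisfies $v=w$ outside $\Omega$. Hence non-scattering energies are transmission eigenvalues.

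\paragraph{The critical depth.} Our main results are converses of this. The \emph{depth} of $x\in\Omega$ is $d(x)=\dist(x,\partial\Omega)$, and
\[
\Omega(t)=\{x\in\Omega\mid d(x)<t\}
\]
is the \emph{collar} of depth $t$. We consider domains whose boundaries look like horospheres on the unit scale.

\begin{definition}\label{horo}
Let $\delta\in\left]0,1/100\right[$. A non-empty bounded connected open set $\Omega\subset\Hn$ is $\delta$-horospherical if every $p\in\partial\Omega$ has a chart in which $p=\langle0,1\rangle$ and
\[
\Omega\cap\Pi=\{x\in\Pi\mid x_n>\phi(x')\},\qquad\Pi=\{\abs{x'}<5,\ 0<x_n<5\},
\]
where $\phi$ extends holomorphically to $\{z'\in\C^{n-1}\mid\abs{z'}<5\}$ and satisfies $\abs{\phi-1}\leqslant\delta$ there.

A coating for $\Omega$ is a real-analytic function $V_0\colon\Hn\longrightarrow\R$ which in each of these charts extends holomorphically and without zeros to $\{\abs{z'}<5,\ \abs{z_n-2}<3/2\}$.
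\end{definition}

Nonzero constants are coatings. So is $\pm e^F$ for any real polynomial $F$ in the coordinates of the hyperboloid model, since in every chart these coordinates are holomorphic for $z_n\neq0$.

\begin{theorem}\label{main}
For every $\varepsilon\in\left]0,1/10\right[$ there is $\delta=\delta(n,\varepsilon)>0$ with the following property. Let $\Omega$ be $\delta$-horospherical with a coating $V_0$. Let $V$ be any potential which vanishes outside $\Omega$ and equals $V_0$ in $\Omega(\log2+\varepsilon)$. Then every positive transmission eigenvalue for $V$ and $\Omega$ is a non-scattering energy, and every corresponding pair of eigenfunctions is the restriction of a non-scattering pair.
\end{theorem}

For balls there is no restriction on the size and no loss of $\varepsilon$.

\begin{theorem}\label{ball}
Let $\Omega$ be a ball of radius $R\in\R_+$. Let $V_0\in L^\infty(\Omega)$ be real and radial, and near $\partial\Omega$ let it have one sign and be bounded away from zero. Then the conclusion of Theorem~\ref{main} holds for every potential which vanishes outside $\Omega$ and equals $V_0$ in $\Omega(t)$ for some $t>R-\log\cosh R$.
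\end{theorem}

Note that $R-\log\cosh R$ increases to $\log2$ as $R\longrightarrow\infty$. Above these depths the opposite behaviour takes over.

\begin{theorem}\label{sharp}
Either let $\Omega$ and $V_0$ be as in Theorem~\ref{main}, with $\delta(n,\varepsilon)$ small enough, and put $L=\log2-\varepsilon$, or let them be as in Theorem~\ref{ball} and put $L=R-\log\cosh R$. Let $V$ be a potential which vanishes outside $\Omega$ and equals $V_0$ in $\Omega(L)$.
\begin{enumerate}[a)]
\item Let $t\in\left]0,L\right[$, and let $X$ be the closure in $C^\infty(\overline\Omega)$ of the real test functions supported in $\{x\in\Omega\mid d(x)>t\}$. Then for all $W$ in a dense $G_\delta$ subset of $X$, the potential $V+W$ has no non-scattering energies.
\item Let $V_0$ be a negative constant, let $c\in\R\setminus\{0\}$, and let $S\subset\Omega(L)$ be a closed cube with edges parallel to the axes in some chart. Then $V+c\chi_S$ has no non-scattering energies.
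\end{enumerate}
\end{theorem}

\paragraph{Existence.} On the large scale, Definition~\ref{horo} asks for nothing beyond convexity. We write $C_t=\{x\mid\dist(x,C)<t\}$.

\begin{theorem}\label{shapes}
Let $\delta\in\left]0,1/100\right[$.
\begin{enumerate}[a)]
\item There is $T=T(n,\delta)$ such that for every non-empty compact convex set $C\subset\Hn$ there is a $\delta$-horospherical domain $\Omega$ with $C\subset\Omega\subseteq C_T$.
\item If $C$ is a compact convex body with real-analytic boundary, then $C_t$ is $\delta$-horospherical for all large $t$.
\item If $\beta\colon S^{n-1}\longrightarrow\R$ is real-analytic, then the domain given in polar coordinates by $r<t+\beta(\omega)$ is $\delta$-horospherical for all $t\geqslant t_0$. Here $t_0$ depends only on $n$, $\delta$, a complex neighbourhood of $S^{n-1}$ to which $\beta$ extends, and a bound for $\beta$ there.
\end{enumerate}
\end{theorem}

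\begin{theorem}\label{count}
Let $V$ have one sign and be bounded away from zero in $\Omega$.
\begin{enumerate}[a)]
\item In the situation of Theorem \ref{main} or \ref{ball} with $\nu=1$, there are infinitely many non-scattering energies. For some $c>0$ and all large $\Lambda$, at least $c\Lambda^{n/2}$ of them, counting multiplicities, lie in $\left]0,\Lambda\right]$.
\item In the situation of Theorem~\ref{main}, suppose that $\lambda\in\R_+$ is not a non-scattering energy. Let $G$ solve $(H_0-\lambda)G=0$ outside a compact subset of $\{x\in\Omega\mid d(x)>\log2+\varepsilon\}$ and satisfy \eqref{decay}. Then \eqref{eqs} has solutions $v,w\in B^\ast(\Hn)$ with $v-w=G$ outside $\Omega$.
\end{enumerate}
\end{theorem}

Thus having infinitely many non-scattering energies survives all small $L^\infty$ perturbations below the critical depth. By Theorem~\ref{shapes}~c), for constant potentials it also holds throughout a ball in a Banach space of shapes. We are not aware of an earlier result of this kind. A lower bound of Weyl type is stated in \cite{MS} for manifolds with a flat end, which do not include $\Hn$. Taking $G$ to be the outgoing Green function, part b) says that the far-field equation of linear sampling is exactly solvable at all deep sampling points.

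For a concrete example, let $\nu=1$, let $\Omega$ be a ball of radius $R$, and let $V=-\chi_\Omega-\chi_S$ with a small cube $S\subset\Omega$. If $S$ lies inside the concentric sphere of radius $\log\cosh R$, there are infinitely many non-scattering energies. If $S$ lies outside that sphere, there are none.

\paragraph{The method.} The exterior $\{0<x_n<1\}$ of a horoball has a finite Euclidean width, and its mirror image $\{1<x_n<2\}$ is the collar of depth $\log2$. We prove a reflection principle for the transmission problem whose range depends only on the principal symbol, and so neither on the energy nor on the size of the potential. It carries an eigenfunction from the collar all the way to infinity.

That solutions of elliptic boundary problems reflect along complex characteristics is classical in the plane \cite{Lewy}. We rely on the continuation theorem of Zerner \cite{Zerner} and Bony and Schapira \cite{BS}, which has a counterpart for boundary problems due to Martinez \cite{Martinez}. At the boundary we combine Angenent's parameter trick \cite{Angenent}, complex deformation as in \cite{SZ}, and the Gaussians of Baouendi and Treves \cite{BT}. Our theorems do not cover all analytic domains in $\Hn$, and they do not settle the Euclidean question.

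\section{Continuation into the complex domain}\label{complex}

In this section we fix $\lambda\in\R_+$, a number $\alpha\in\left]0,1/50\right[$, a coating $V_0$, and one chart as in Definition~\ref{horo}. We assume that $\delta$ is small in terms of $n$ and $\alpha$ only. The dot product in $\C^n$ is bilinear.

The conjugation formula \cite[Lemma 9]{BV} reads
\[
x_n^{-(n+2)/2}\,H_0\bigl(x_n^{(n-2)/2}f\bigr)=-\Delta f-\frac f{4x_n^2}.
\]
Hence, with $w=x_n^{(n-2)/2}f$ and $v=x_n^{(n-2)/2}g$, the equations \eqref{eqs} with $V=V_0$ become $P_0f=0$ and $P_1g=0$, where
\[
P_0=\Delta+\frac{\lambda+1/4}{x_n^2},\qquad P_1=P_0-q,\qquad q=\frac{\lambda^\nu V_0}{x_n^2}.
\]
We straighten the boundary by the coordinates $y'=x'$, $y_n=x_n/\phi(x')$, in which still $p=\langle0,1\rangle$. In these coordinates the coefficients of $P_j$ are holomorphic in the convex set $Z_j$, where
\[
Z_0=\{\abs{z'}<4,\ \abs{z_n}<4,\ \Re z_n>0\}\supset Z_1=\{\abs{z'}<4,\ \abs{z_n-2}<5/4\},
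\]
and $q$ has no zeros in $Z_1$. By Cauchy's estimates for $\phi$, the common principal symbol satisfies
\begin{equation}\label{symbol}
\abs{\sigma(z,\eta)-\eta\cdot\eta}\leqslant C_n\,\delta\abs\eta^2\qquad\text{for $z\in Z_0$ and $\eta\in\C^n$.}
\end{equation}

The theorem of Bony and Schapira \cite[Th\'eor\`eme 2.1]{BS} is the following. Let $O\subseteq Z$ be convex open sets in $\C^n$, and let $P$ be a differential operator with holomorphic coefficients in $Z$. Consider the real hyperplanes $\{\Re(\eta\cdot z)=c\}$ for which $\eta$ is a limit of directions that are characteristic at some point of $Z$. If each of them which meets $Z$ also meets $O$, then every holomorphic solution of $Pf=0$ in $O$ extends to $Z$.

To apply it, we define for $h\in\left]0,1\right]$ the compact convex set
\[
D_h=\{\langle z',1\rangle\mid\abs{\Re z'}\leqslant\alpha,\ \abs{\Im z'}\leqslant h+\alpha\}.
\]

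\begin{lemma}\label{hull}
\begin{enumerate}[a)]
\item A holomorphic solution of $P_0f=0$ near $D_1$ extends holomorphically to
\[
\{\abs{z'}<\alpha/4\}\times\Sigma,\qquad\Sigma=\{s\tau\mid0<s\leqslant1,\ \tau\in\C,\ \abs{\tau-1}<\gamma\},
\]
for some $\gamma>0$.
\item A holomorphic solution of $P_1g=0$ near $D_h$ extends holomorphically to a neighbourhood of $\{\abs{z'}<\alpha/4\}\times\left[1,1+h\right[$.
\item A solution of $P_0f=0$ in the real ball $\abs{y-p}<1$ extends holomorphically to a neighbourhood of $D_{1-5\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors with $\eta\cdot\eta=0$ and $\abs\eta=\sqrt2$ are those of the form $\eta=a+ib$ with $a,b\in\R^n$ orthonormal. Suppose that $K\subset Z_j$ is compact and convex, that $K'\subseteq\overline{Z_j}$, and that for all such $\eta$
\begin{equation}\label{support}
\sup_{z\in K'}\Re(\eta\cdot z)\leqslant\sup_{z\in K}\Re(\eta\cdot z)-\frac\alpha2.
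\end{equation}
For small $\delta$, \eqref{symbol} shows that every characteristic vector of length $\sqrt2$ is within $\alpha/24$ of such a vector. As $\abs z\leqslant6$ in $\overline{Z_0}$, the inequality \eqref{support} without the term $\alpha/2$ holds for all characteristic vectors, their negatives, and their limits. So if $O\subseteq Z_j$ is a convex open neighbourhood of $K$, the theorem of Bony and Schapira extends solutions from $O$ to the interior of the convex hull of $O\cup K'$.

For a) and b) take $K=D_h$, and let $K'$ be the product of $\{\abs{z'}\leqslant\alpha/4\}$ with $[0,1]$ or $[1,1+h]$ respectively, where $h=1$ in a). Then
\[
\sup_K\Re(\eta\cdot z)=a_n+\alpha\abs{a'}+(h+\alpha)\abs{b'},\qquad
\sup_{K'}\Re(\eta\cdot z)\leqslant a_n+h\abs{a_n}+\frac{\sqrt2\,\alpha}4.
\]
From $a_n^2+b_n^2\leqslant1$ we get $\abs{a_n}\leqslant\abs{b'}$ and $\abs{a'}+\abs{b'}\geqslant1$, so \eqref{support} holds. The set $O$ contains $\{\abs{z'}\leqslant\alpha/4,\ \abs{z_n-1}<\gamma\}$ for some $\gamma>0$, and both claims follow.

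For c) let $K$ be the real ball $\abs{y-p}\leqslant1-\alpha$. The function $f$ is holomorphic near $K$ by analytic elliptic regularity. Let
\[
K'=\{\abs{\Re z-p}+\abs{\Im z}\leqslant1-2\alpha\}.
\]
The suprema over $K$ and $K'$ are $a_n+1-\alpha$ and $a_n+1-2\alpha$, and the interior of $K'$ contains $D_{1-5\alpha}$.
\end{proof}

The next lemma is the main step. It turns the thickness of the collar into a width of analyticity along the boundary, with almost no loss.

\begin{lemma}\label{boundary}
Let $B=\{y\in\R^n\mid\abs{y-p}<1+5\alpha\}$ and $B_+=B\cap\{y_n>1\}$. Let $f,g\in L^2(B_+)$ solve $P_0f=0$ and $P_1g=0$. Suppose that $u=g-f$ belongs to $H^2(B_+)$ and has vanishing Cauchy data on $y_n=1$. Then $f$ is smooth in $B\cap\{y_n\geqslant1\}$, and the germs of $f(\cdot,1)$ and $\partial_nf(\cdot,1)$ at the origin extend holomorphically to
\[
\Gamma=\{\zeta\in\C^{n-1}\mid\abs{\Re\zeta}+\abs{\Im\zeta}<1+3\alpha\}.
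\]
\end{lemma}

\begin{proof}
We have $f=q^{-1}P_1u$, and so $Au=0$, where $A=q\,P_0\,q^{-1}P_1$. This operator has holomorphic coefficients in $Z_1$ and the principal symbol $\sigma^2$. Boundary regularity for the Dirichlet problem \cite[Section 9]{Agmon} shows that $u$, and hence $f$, is smooth in $B\cap\{y_n\geqslant1\}$.

Choose concentric balls $B'\Subset B''\Subset B$ and $\chi\in C_{\mathrm c}^\infty(B')$ such that $0\leqslant\chi\leqslant1$, $\chi=1$ near $p$, and $\abs{\nabla\chi}\leqslant1/(1+4\alpha)$. Let $\psi\in C^\infty_{\mathrm c}(B'')$ equal $1$ in $B'$, and let $Y$ be a smooth domain with $B''\cap B_+\subseteq Y\subseteq B_+$. Fix an integer $m>n/2$ and put
\[
E=H^{m+4}(Y)\cap H^2_0(Y)\subset C^4(\overline Y),\qquad U=\psi u\in E,\qquad F=AU.
\]
Note that $F$ vanishes in $B'\cap Y$.

For $\zeta\in\Gamma$ define
\[
\Phi_\zeta(y)=\langle y'+\chi(y)\,\zeta,\ y_n\rangle,
\]
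and let $J_\zeta$ be its Jacobian matrix. Then $\Phi_\zeta(\overline Y)\subset Z_1$. With $\vartheta=(1+3\alpha)/(1+4\alpha)$ we have
\begin{equation}\label{theta}
(\abs{\Re\zeta}+\abs{\Im\zeta})\sup\abs{\nabla\chi}\leqslant\vartheta<1,
\end{equation}
so $J_\zeta$ is invertible. Form $A_\zeta$ from $A$ by composing the coefficients with $\Phi_\zeta$ and replacing $\nabla$ by $(J_\zeta^{\mathsf T})^{-1}\nabla$. The operators $A_\zeta\colon E\longrightarrow H^m(Y)$ depend holomorphically on $\zeta$. So do the functionals
\[
I_{\zeta,\Theta}(\Psi)=\int\limits_Y\Psi\cdot(\Theta\circ\Phi_\zeta)\,\det J_\zeta\,\mathrm dy,\qquad\Psi\in E,
\]
where $\Theta$ is an entire function in $\C^n$. Consider the system
\begin{equation}\label{system}
A_\zeta\Psi=F,\qquad I_{\zeta,\Theta}(\Psi)=\int\limits_YU\,\Theta\,\mathrm dy\quad\text{for all $\Theta$.}
\end{equation}
For real $\zeta$ the map $\Phi_\zeta$ is a diffeomorphism of $\R^n$ which preserves $y_n$ and is the identity outside $B'$. It therefore preserves $Y$ and $F$, and $\Psi=U\circ\Phi_\zeta$ solves \eqref{system}. We shall solve \eqref{system} for all $\zeta\in\Gamma$.

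\smallskip
First we check that $A_\zeta$ is elliptic. Let $\xi\in\R^n\setminus\{0\}$ and $\eta=(J_\zeta^{\mathsf T})^{-1}\xi$, so that $\xi=\eta+(\zeta\cdot\eta')\nabla\chi$. Taking imaginary parts and using \eqref{theta} gives $\abs{\Im\eta}\leqslant\vartheta\max(\abs{\Re\eta},\abs{\Im\eta})$, that is, $\abs{\Im\eta}\leqslant\vartheta\abs{\Re\eta}$. By \eqref{symbol},
\[
\Re\sigma(\Phi_\zeta(y),\eta)\geqslant\left(\frac{1-\vartheta^2}2-C_n\delta\right)\abs\eta^2>0
\]
for small $\delta$. The principal symbol of $A_\zeta$ is thus the square of a strongly elliptic symbol, and in particular it is properly elliptic. The Dirichlet conditions cover every properly elliptic operator, so by \cite[Chapter 2]{LM}
\[
\norm\Psi_{H^{m+4}}\leqslant C\left(\norm{A_\zeta\Psi}_{H^m}+\norm\Psi_{H^{m+3}}\right)\qquad\text{for $\Psi\in E$.}
\]
Hence $A_\zeta$ has a closed range and a finite-dimensional kernel.

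\smallskip
Next we check that for each $\zeta$ the functionals $I_{\zeta,\Theta}$ separate the points of $E$. Let $y_0\in Y$, and write $z^2=z\cdot z$. By \eqref{theta},
\[
\Re\bigl(\Phi_\zeta(y)-\Phi_\zeta(y_0)\bigr)^2\geqslant(1-\vartheta)^2\abs{y-y_0}^2.
\]
For $\Theta(z)=t^n\exp(-t^2(z-\Phi_\zeta(y_0))^2)$, dominated convergence therefore gives
\[
I_{\zeta,\Theta}(\Psi)\longrightarrow\Psi(y_0)\,\det J_\zeta(y_0)\int\limits_{\R^n}e^{-(J_\zeta(y_0)y)^2}\,\mathrm dy
\]
as $t\longrightarrow\infty$. This is a nonzero multiple of $\Psi(y_0)$.

\smallskip
In particular, \eqref{system} has at most one solution. Given $\zeta_0\in\Gamma$, we may choose finitely many $\Theta_1,\ldots,\Theta_N$ so that
\[
T_\zeta=\langle A_\zeta,I_{\zeta,\Theta_1},\ldots,I_{\zeta,\Theta_N}\rangle\colon E\longrightarrow H^m(Y)\times\C^N
\]
is injective with a closed range at $\zeta=\zeta_0$. Let $M$ be a bounded left inverse of $T_{\zeta_0}$. In a ball around $\zeta_0$ the only possible solution of \eqref{system} is
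\[
\Psi_\zeta=(MT_\zeta)^{-1}M\left\langle F,\int_YU\Theta_1,\ldots,\int_YU\Theta_N\right\rangle,
\]
which is holomorphic in $\zeta$. In that ball the solvability of \eqref{system} thus amounts to the vanishing of a family of holomorphic functions of $\zeta$. It follows that the interior of the set of solvability is closed in $\Gamma$. It contains $0$, because near $0$ these functions vanish for real $\zeta$. As $\Gamma$ is connected, \eqref{system} has a solution $\Psi_\zeta\in E$ which is holomorphic in all of $\Gamma$.

For small real $\zeta$, the derivatives of $\Psi_\zeta=U\circ\Phi_\zeta$ at $p$ are those of $u$ at $\langle\zeta,1\rangle$. Hence the boundary values of the derivatives of $u$ of order at most three extend holomorphically to $\Gamma$. The formula $f=q^{-1}P_1u$ completes the proof.
\end{proof}

The operator $P_0$ is singular at the ideal boundary, which needs a separate argument. Here we return to the coordinates $x$.

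\begin{lemma}\label{ideal}
There is $c_n>0$ with the following property. Let $0<h\leqslant c_n\varrho$, and let $f$ solve $P_0f=0$ for $\abs{x'-x_0'}<\varrho$ and $0<x_n<2h$. Suppose that the Cauchy data $f_0=f(\cdot,h)$ and $f_1=\partial_nf(\cdot,h)$ extend holomorphically to $\abs{z'-x_0'}<\varrho$. Then $\abs f\leqslant Cx_n^{1/2}$ for $\abs{x'-x_0'}<\varrho/4$ and $x_n\leqslant h$.
\end{lemma}

\begin{proof}
Put $k=\sqrt\lambda$. The functions
\[
e_\pm(t,\tau)=t^{1/2\pm ik}\sum_{j=0}^\infty\frac{(-t^2\tau/4)^j}{j!\,(1\pm ik)(2\pm ik)\cdots(j\pm ik)}
\]
solve $e''+(\lambda+1/4)\,t^{-2}e+\tau e=0$ in the variable $t$, and $e_+'e_--e_+e_-'=2ik$. We substitute for $\tau$ the Laplacian $\Delta'$ in the variables $x'$, and set
\[
\widetilde f=\frac1{2ik}\sum_\pm\pm\,e_\pm(x_n,\Delta')\,\bigl(e_\mp(h,\Delta')f_1-e_\mp'(h,\Delta')f_0\bigr).
\]
The coefficient of $\tau^j$ in $e_\pm$ has modulus at most $t^{1/2}\,t^{2j}/(2j)!$. By Cauchy's estimates, $(\Delta')^jf_0$ and $(\Delta')^jf_1$ are $O((2j)!\,(C_n/\varrho)^{2j})$ for $\abs{z'-x_0'}\leqslant\varrho/4$. Thus, if $3C_nh<\varrho$, the double series converges absolutely for $x_n<2h$, may be differentiated term by term, and is $O(x_n^{1/2})$. It solves $P_0\widetilde f=0$, and by the Wronskian identity it has the Cauchy data $f_0$, $f_1$ on $x_n=h$. Both $f$ and $\widetilde f$ are real-analytic, so they coincide.
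\end{proof}

\section{Non-scattering and the critical depth}\label{nonscat}

We now prove two reflection principles for each of our two geometries. The outward one continues the free wave from a thick collar to infinity. The inward one says that a non-scattering total wave continues from the boundary through a thinner collar as a solution of the equation with the potential $V_0$, whatever the true potential there may be.

\subsection{Reflection in a nearly horospherical boundary}

Let $\varepsilon\in\left]0,1/10\right[$ and $\alpha=\varepsilon/6$, so that
\begin{equation}\label{alpha}
2e^{-\varepsilon}\leqslant2-6\alpha,\qquad2+5\alpha\leqslant2e^\varepsilon.
\end{equation}
Let $\Omega$ be $\delta$-horospherical with a coating $V_0$, where $\delta$ is small in terms of $n$ and $\varepsilon$. For $p\in\partial\Omega$, let $t\longmapsto N(p,t)$ be the unit speed normal geodesic through $p$, directed into $\Omega$.

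\begin{lemma}\label{normals}
The domain $\Omega$ is convex, and $N$ maps $\partial\Omega\times\left]-\infty,\log2\right[$ homeomorphically onto $(\Hn\setminus\Omega)\cup\Omega(\log2)$. For $0<t<\log2$ the depth of $N(p,t)$ is $t$. In the chart at $p$, all the points $N(p',t)$ with $p'$ near $p$ and $t<\log2$ satisfy $\abs{x'}\leqslant\alpha/8$.
\end{lemma}

\begin{proof}
The first and second derivatives of $\phi$ are $O(\delta)$ for $\abs{x'}\leqslant4$. Hence the principal curvatures of $\partial\Omega$ are $1+O(\delta)$. A connected locally convex domain is convex, as one sees in the Klein model, and so each exterior point lies on exactly one outward normal ray.

Let $0<t<\log2$. In the chart at $p$, the closed ball of radius $t$ around $N(p,t)$ is a Euclidean ball contained in $\{0<x_n<4\}$. It has Euclidean radius less than $2$ and is tangent to the graph of $\phi$ at $p$, so for small $\delta$ it meets $\partial\Omega$ only at $p$. Thus $p$ is the unique boundary point nearest to $N(p,t)$. Every point of $\Omega$ lies on the normal through a nearest boundary point, so $N$ is a continuous bijection between the stated sets. It is open by invariance of domain. The last claim holds because the normals start at an angle $O(\delta)$ from the vertical.
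\end{proof}

\begin{proposition}\label{out}
Let $v,w\in L^2(\Omega(\log2+\varepsilon))$ solve \eqref{eqs} with $V=V_0$ in this collar. Suppose that $v-w$ is of class $H^2$ there and has vanishing Cauchy data on $\partial\Omega$. Then $w$ continues across $\partial\Omega$ to a solution of the free equation in the whole exterior of $\Omega$, and the continuation satisfies \eqref{decay}.
\end{proposition}

\begin{proof}
Fix $p\in\partial\Omega$ and use the notation of Section~\ref{complex}. A point $y\in B_+$ is at the distance $\log y_n<\log(2+5\alpha)$ from the boundary point $\langle y',1\rangle$. By \eqref{alpha}, the half-ball $B_+$ lies in the collar, and Lemma~\ref{boundary} applies.

Since $D_1\subset\Gamma\times\{1\}$, the Cauchy--Kovalevskaya theorem gives a holomorphic solution $f_p$ of $P_0f_p=0$ near $D_1$ whose Cauchy data are the extensions of those of $f$. By Holmgren's theorem, $f_p=f$ in $\Omega$ near $p$. By Lemma~\ref{hull}~a), the function $f_p$ extends to $\{\abs{z'}<\alpha/4\}\times\Sigma$.

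Let $x_0'$ be real with $\abs{x_0'}\leqslant\alpha/8$. Choose $\varrho\in\left]0,\alpha/8\right[$ so that $\abs{\phi(x_0')/\phi(z')-1}<\gamma$ for $\abs{z'-x_0'}<\varrho$. For these $z'$ we have $h/\phi(z')\in\Sigma$ whenever $0<h<1/2$. As $\varrho$ does not depend on $h$, Lemma~\ref{ideal} applies with a small $h$. By compactness, $w_p=x_n^{(n-2)/2}f_p$ satisfies
\begin{equation}\label{localdecay}
\abs{w_p}\leqslant Cx_n^{(n-1)/2}\leqslant C'e^{-(n-1)r/2}\qquad\text{for $\abs{y'}\leqslant\alpha/8$ and $0<y_n\leqslant1$.}
\end{equation}

Now define $w(N(p,t))=w_p(N(p,t))$ for $t\leqslant0$, which makes sense by Lemma~\ref{normals}. If $p'$ is near $p$, then $w_p(N(p',t))$ and $w_{p'}(N(p',t))$ are real-analytic in $t$ on an open interval containing $\left]-\infty,0\right]$. Both equal $w(N(p',t))$ for small $t>0$, so they coincide. Thus $w=w_p$ on all the outward rays starting near $p$, and $w$ is a solution. Finitely many such families of rays cover the exterior, so \eqref{localdecay} gives \eqref{decay}.
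\end{proof}

\begin{proposition}\label{in}
Let $V$ vanish outside $\Omega$ and equal $V_0$ in some collar, and let $v,w$ be a non-scattering pair. Then the equation $(H_0+\lambda^\nu V_0-\lambda)\,\widetilde v=0$ has a solution in $\Omega(\log2-\varepsilon)$ which equals $v$ near $\partial\Omega$.
\end{proposition}

\begin{proof}
Fix $p\in\partial\Omega$. As $w$ is a global solution, Lemma~\ref{hull}~c) extends $f$ to a neighbourhood of $D_{1-5\alpha}$. Solve $P_1g_p=0$ near $D_{1-5\alpha}$ with the Cauchy data of $f$. Since $v$ and $w$ have the same Cauchy data on $\partial\Omega$, Holmgren's theorem gives $g_p=g$ in $\Omega$ near $p$. By Lemma~\ref{hull}~b), the solution $g_p$ extends to a neighbourhood of $\{\abs{y'}<\alpha/4,\ 1\leqslant y_n<2-5\alpha\}$.

For $p'$ near $p$ and $0\leqslant t<\log2-\varepsilon$, the point $N(p',t)$ has $y_n\leqslant e^t(1+O(\delta))$. By \eqref{alpha} and Lemma~\ref{normals}, it lies in the set above. The local solutions are now glued along the normals as in the previous proof.
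\end{proof}

\subsection{Reflection in a sphere}

\begin{proposition}\label{sphere}
Let $\Omega$ and $V_0$ be as in Theorem~\ref{ball}, and let $L=R-\log\cosh R$. Let $V$ vanish outside $\Omega$ and equal $V_0$ in $\Omega(t)$, where $0<t<R$, and let $\lambda\in\R_+$.
\begin{enumerate}[a)]
\item If $t>L$ and $v,w$ is a pair of transmission eigenfunctions, then $w$ continues to a solution in $\Hn$ which satisfies \eqref{decay}.
\item If $v,w$ is a non-scattering pair, then $(H_0+\lambda^\nu V_0-\lambda)\,\widetilde v=0$ has a solution in $\Omega(L)$ which equals $v$ near $\partial\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the ball model, with $s=\abs x=\tanh(r/2)$ and $\Omega=\{s<a\}$, where $a=\tanh(R/2)$. The sphere $r=\log\cosh R$ is then $s=a^2$. Let $\kappa=(1-s^2)/2$, $w=\kappa^{(n-2)/2}f$ and $v=\kappa^{(n-2)/2}g$. By \cite[Lemma 9]{BV}, we have $(\Delta+q_0)f=0$ in $\Omega$ and $(\Delta+q_1)g=0$ in $\Omega(t)$, where
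\[
q_0=\frac{\lambda+1/4}{\kappa^2},\qquad q_1=q_0-\frac{\lambda^\nu V_0}{\kappa^2}.
\]

On spherical harmonics of degree $\ell$, the radial equation for $\Delta+q_j$ has the regular solution $\psi_{j\ell}=s^\ell\beta_{j\ell}(s)$ determined by
\[
\beta_{j\ell}(0)=1,\qquad\beta_{j\ell}'(s)=-\int\limits_0^s\left(\frac\tau s\right)^{2\ell+n-1}q_j(\tau)\,\beta_{j\ell}(\tau)\,\mathrm d\tau.
\]
This gives $\beta_{j\ell}=1+O(1/\ell)$ and $\beta_{j\ell}'=O(1/\ell)$ uniformly in $[0,a]$, and for $j=0$ locally uniformly in $\left[0,1\right[$. Write $[\psi,\varphi]=s^{n-1}(\psi\varphi'-\psi'\varphi)$. Then
\[
b_\ell:=[\psi_{0\ell},\psi_{1\ell}](a)=\lambda^\nu\int\limits_0^a\frac{V_0}{\kappa^2}\,\beta_{0\ell}\,\beta_{1\ell}\,s^{2\ell+n-1}\,\mathrm ds.
\]
By the hypothesis on $V_0$ near $\partial\Omega$, the number $\abs{b_\ell}$ is comparable to $a^{2\ell}/\ell$ for large $\ell$.

The component of degree $\ell$ of $f$ is $\psi_{0\ell}(s)\,c_\ell$, where $c_\ell\in L^2(S^{n-1})$ is a spherical harmonic. The component $g_\ell(s)$ of $g$ solves the radial equation for $q_1$ in the collar, and at $s=a$ it has the same Cauchy data as $\psi_{0\ell}c_\ell$. Hence
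\begin{equation}\label{wronskian}
[g_\ell,\psi_{1\ell}]=b_\ell\,c_\ell\qquad\text{throughout the collar.}
\end{equation}

In a) the collar contains a sphere $s=s_0$ with $s_0<a^2$. As $g\in H^2_{\mathrm{loc}}(\Omega)$, the norms of $g_\ell(s_0)$ and $g_\ell'(s_0)$ are bounded in $\ell$. Thus \eqref{wronskian} gives, for large $\ell$ and some $\gamma>0$,
\[
\norm{c_\ell}_{L^2}\leqslant C\ell^2(s_0/a^2)^\ell,\qquad\text{and so}\qquad\sup\abs{c_\ell}\leqslant Ce^{-3\gamma\ell}.
\]
The series $\sum\psi_{0\ell}c_\ell$ therefore converges locally uniformly for $s<1$ and continues $w$ to $\Hn$.

To get \eqref{decay}, note that $\varphi_\ell=(\sinh r)^{(n-1)/2}\kappa^{(n-2)/2}\psi_{0\ell}$, as a function of $r$, satisfies
\[
\varphi_\ell''=\left(\frac{m_\ell}{\sinh^2r}-\lambda\right)\varphi_\ell,\qquad m_\ell=\left(\ell+\frac{n-2}2\right)^2-\frac14.
\]
The energy $E_\ell=(\varphi_\ell')^2+(\lambda+\abs{m_\ell}/\sinh^2r)\,\varphi_\ell^2$ obeys $E_\ell'\leqslant2\abs{m_\ell}^{1/2}E_\ell/\sinh r$. Choose $r_1$ with $\int_{r_1}^\infty\mathrm dr/\sinh r\leqslant\gamma$. The numbers $E_\ell(r_1)$ are bounded in $\ell$, so $\abs{\varphi_\ell}\leqslant Ce^{\gamma\ell}$ for $r\geqslant r_1$. Summing over $\ell$ proves a).

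In b) the function $f$ is a solution for all $s<1$, so $\norm{c_\ell}_{L^2}=O(\varrho^{-\ell})$ for every $\varrho\in\left]0,1\right[$. Continue $g_\ell$ from the collar to a solution $\widetilde g_\ell$ of its radial equation in $\left]0,a\right]$. For large $\ell$, integrating \eqref{wronskian} gives
\[
\widetilde g_\ell(s)=\psi_{1\ell}(s)\left(\frac{\psi_{0\ell}(a)}{\psi_{1\ell}(a)}+b_\ell\int\limits_s^a\frac{\mathrm d\tau}{\tau^{n-1}\psi_{1\ell}(\tau)^2}\right)c_\ell.
\]
For $a^2\leqslant s\leqslant a$ the norm of this is $O(\varrho^{-\ell}(s^\ell+(a^2/s)^\ell))$. Hence $\sum\widetilde g_\ell$ converges locally uniformly for $a^2<s\leqslant a$, and provides $\widetilde v$.
\end{proof}

In $\R^n$ the same computation has $\varrho$ arbitrarily large, and $\widetilde v$ exists in the whole punctured ball. The region where the potential may be chosen freely then shrinks to a point. This agrees with $(\log\cosh R)/R\longrightarrow0$ as $R\longrightarrow0$.

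\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ball}]
Let $v,w$ be transmission eigenfunctions for $\lambda\in\R_+$. By Proposition~\ref{out} or Proposition~\ref{sphere}~a), the function $w$ continues to a solution in $B^\ast(\Hn)$. The extension $u$ of $v-w\in H^2_0(\Omega)$ by zero is a compactly supported $H^2$-function. Thus $w+u$ continues $v$ to a solution of the perturbed equation in $\Hn$, and $u\in\mathring B^\ast(\Hn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $v,w$ be a non-scattering pair for a potential which vanishes outside $\Omega$ and equals $V_0$ in $\Omega(t')\setminus K$, where $t'\leqslant L$ and $K\subset\Omega(t')$ is a closed ball or cube. Let $\widetilde v$ be given by Proposition~\ref{in} or Proposition~\ref{sphere}~b). The collar is homeomorphic to $S^{n-1}\times\left]0,t'\right[$, and it stays connected when $K$ is removed. By unique continuation,
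\begin{equation}\label{agree}
v=\widetilde v\qquad\text{in $\Omega(t')\setminus K$,}
\end{equation}
and $v$ does not vanish in any non-empty open set.

For b) take $t'=L$ and $K=S$, and put $\lambda'=\lambda-\lambda^\nu V_0>0$. Near $S$ we have
\[
(H_0+\lambda^\nu c\chi_S-\lambda')\,v=0,\qquad(H_0-\lambda')\,\widetilde v=0,
\]
and $v=\widetilde v\not\equiv0$ outside $S$. The local corner scattering theorem \cite[Proposition 18]{BV} excludes such a pair when the potential is a smooth function times the characteristic function of an orthant near a vertex, and that function is nonzero at the vertex. The integral identity in its hypothesis is Green's formula for $v-\widetilde v$. This proves b).

For a) and $k\in\mathbb Z_+$, let $X_k$ be the set of those $W\in X$ for which $V+W$ has a non-scattering pair with
\[
1/k\leqslant\lambda\leqslant k,\qquad\norm w_{L^2(\Omega)}=1,\qquad\norm w_{B^\ast}\leqslant k.
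\]
By Baire's theorem it is enough to show that $X_k$ is closed and has a dense complement.

Let $W_j\in X_k$ converge to $W$, with corresponding $\lambda_j$, $v_j$ and $w_j$. Along a subsequence, $\lambda_j\longrightarrow\lambda$ and $w_j\longrightarrow w$ locally uniformly, and $w$ satisfies the same two norm conditions. The functions $u_j=v_j-w_j$ are supported in $\overline\Omega$ and satisfy $\norm{u_j}_{H^2}\leqslant C(\norm{u_j}_{L^2}+1)$. If they were unbounded in $L^2$, a subsequence of $u_j/\norm{u_j}_{L^2}$ would converge to a nonzero compactly supported solution of the perturbed equation, contradicting unique continuation. So a subsequence converges weakly in $H^2$ to some $u$, and the pair $w+u$, $w$ shows that $W\in X_k$.

Now let $W$ be a real test function supported in $\{d>t\}$. It vanishes in $\Omega(t')$ for some $t'\in\left]t,L\right[$. Choose a ball $B\Subset\{t<d<t'\}$ so small that $H=H_0+\lambda^\nu V_0-\lambda$ is positive on $H^1_0(B)$ for all $\lambda\in\left]0,k\right]$. Let $W'\geqslant0$ be a nonzero test function supported in a closed ball $K\subset B$. Suppose that $W+W'\in X_k$. By \eqref{agree}, the function $u=v-\widetilde v$ in $\Omega(t')$ is supported in $K$. Since $H\widetilde v=0$ and $Hu=-\lambda^\nu W'v$ there,
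\[
0\leqslant\int\limits_B\overline u\,Hu\,\mathrm d\mu=\int\limits_B\overline v\,Hu\,\mathrm d\mu=-\lambda^\nu\int\limits_BW'\abs v^2\,\mathrm d\mu<0.
\]
Thus $W+W'\notin X_k$. As $W'$ can be arbitrarily small in $X$, the complement of $X_k$ is dense.
\end{proof}

\section{Nearly horospherical domains}\label{domains}

All the domains of Theorem~\ref{shapes} arise as superlevel sets of functions which vanish simply at the ideal boundary.

\begin{lemma}\label{level}
Let $\rho$ be a positive function in $\Hn$, let $\Omega$ be a connected component of the open set $\{\rho>e^{-t}\}$, and let $p\in\partial\Omega$. Suppose that in some chart $p=\langle0,h\rangle$ and $\rho=x_nE(x)$ for $\abs x<c$, where $E$ is holomorphic with $\abs{E/E(0)-1}\leqslant1/2$ in the complex ball $\abs z<c$. If $h/c$ is small in terms of $n$ and $\delta$, then dilating this chart by $1/h$ gives a chart at $p$ as in Definition~\ref{horo}.
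\end{lemma}

\begin{proof}
After the dilation the superlevel set is $\{x_n\widetilde E(x)>1\}$, where $\widetilde E(z)=E(hz)/E(p)=1+O(h/c)$ for $\abs z<20$. By Rouch\'e's theorem, for $\abs{z'}<5$ the equation $z_n\widetilde E(z)=1$ has exactly one root $z_n=\phi(z')$ with $\abs{z_n}<10$. This root is simple, holomorphic in $z'$, real for real $z'$, and equal to $1+O(h/c)$. The part of the superlevel set in $\Pi$ is thus the connected set $\{x_n>\phi(x')\}$, which must lie in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shapes}]
For a), let $\mathcal M$ be a maximal $1$-separated subset of $C$, and put
\[
\rho(x)=\Bigl(\,\sum_{y\in\mathcal M}\bigl(\cosh\dist(x,y)\bigr)^{-n}\Bigr)^{1/n}.
\]
Let $x_\ast$ be the point of $C$ nearest to $x$. Convexity and the law of cosines give $\cosh\dist(x,y)\geqslant\cosh\dist(x,x_\ast)\cosh\dist(x_\ast,y)$ for $y\in C$. There are $O(e^{(n-1)s})$ points of $\mathcal M$ within the distance $s$ of $x_\ast$, and at least one within the distance $1$. Therefore
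\[
e^{-1}e^{-\dist(x,C)}\leqslant\rho(x)\leqslant M_n\,e^{-\dist(x,C)},
\]
where $M_n$ depends only on $n$. For $t>2$, let $\Omega$ be the component of $\{\rho>e^{-t}\}$ which contains $C$. Then $C_{t-1}\subseteq\Omega\subseteq C_{t+\log M_n}$.

Given $p\in\partial\Omega$, choose a chart with $p_\ast=\langle0,1\rangle$ and $p=\langle0,h\rangle$, where $h\leqslant e^{1-t}$. By convexity, $C\subseteq\{\abs y\geqslant1\}$ in this chart. Hence for $y\in\mathcal M$
\[
\frac1{\cosh\dist(x,y)}=\frac{2x_ny_n}{\abs y^2-2x'\cdot y'+x\cdot x}=x_n\,\frac{2y_n}{\abs y^2}\,\bigl(1+O(\abs x)\bigr).
\]
This holds with an absolute implied constant also for complex $x$ with $\abs x<1/10$. The weights $2y_n/\abs y^2$ are positive, so $\rho=x_nE(x)$ with $E$ as in Lemma~\ref{level} and with $c$ depending only on $n$. It remains to take $t$ large in terms of $n$ and $\delta$.

For b) and c), suppose that in the ball model $\rho$ extends real-analytically to a neighbourhood of the unit sphere and vanishes simply on the sphere. For each $\omega\in S^{n-1}$ take a chart which sends $\omega$ to $0$ and the centre of the ball to $\langle0,1\rangle$. In these charts $\rho=x_nE(x)$ as in Lemma~\ref{level}, and by compactness $c$ can be taken independent of $\omega$. The point with the polar coordinates $\langle r,\omega\rangle$ becomes $\langle0,e^{-r}\rangle$. So Lemma~\ref{level} applies at all boundary points with $r$ large enough. This proves c), where away from the centre we take $\rho=e^{\beta(\omega)-r}=e^{\beta(\omega)}(1-\abs x)/(1+\abs x)$.

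In b) we take $\rho=e^{-\dist(\cdot,C)}$. In the hyperboloid model, let $\xi\in\partial C$ have the outer unit normal $\mathbf n$. The point of the outward normal ray with a given value of $\rho$ is $(\xi+\mathbf n+\rho^2(\xi-\mathbf n))/(2\rho)$. In the ball model this is
\[
x(\xi,\rho)=\frac{(\xi+\mathbf n)'+\rho^2(\xi-\mathbf n)'}{(\xi+\mathbf n)_0+2\rho+\rho^2(\xi-\mathbf n)_0},
\]
where the index $0$ and the prime denote the time and space components. This map is real-analytic near $\rho=0$, and $\partial_\rho x(\xi,0)$ is transversal to the unit sphere. The map $\xi\longmapsto x(\xi,0)$ is a bijection onto the sphere, because each ideal point is the centre of exactly one horoball touching $C$ from the outside, and the point of contact is unique. It is also an immersion, because the differential of $\xi+\mathbf n$ is the identity plus the non-negative shape operator. So $x(\xi,\rho)$ is an analytic diffeomorphism near $\partial C\times\{0\}$, and $\rho$ has the required extension.
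\end{proof}

\section{Non-scattering energies via quadratic forms}\label{forms}

Let $V$ have the constant sign $\varsigma\in\{\pm1\}$ in $\Omega$, and let $\abs V\geqslant c_0$ there, where $c_0\in\left]0,1\right]$. On $H^2_0(\Omega)$ consider the form
\[
Q_\lambda(u)=\int\limits_\Omega\frac{\abs{(H_0-\lambda)u}^2}{\abs V}\,\mathrm d\mu+\varsigma\lambda^\nu\int\limits_\Omega\overline u\,(H_0-\lambda)u\,\mathrm d\mu.
\]
It is a coercive form plus a compact one, and it belongs to the operator
\[
\mathcal T_\lambda=(H_0+\lambda^\nu V-\lambda)\abs V^{-1}(H_0-\lambda).
\]
By \cite[Propositions 19--21]{BV}, for real $\lambda$ this operator is self-adjoint with compact resolvent, and its eigenvalues depend continuously on $\lambda$. For $\lambda>0$ the map $\langle v,w\rangle\longmapsto v-w$ identifies the space of transmission eigenfunctions with its kernel. The counting argument below follows \cite{CGH,SeSy}.

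\begin{proof}[Proof of Theorem~\ref{count}]
For a), fix a nonzero test function $\beta$ supported in the unit ball of $\R^n$, and put $\Lambda'=(1-\varsigma c_0/2)\Lambda$. In normal coordinates around any point, let
\[
u(x)=\beta(\sqrt\Lambda\,x/M)\,e^{i\sqrt{\Lambda'}x_1}.
\]
For fixed $M\geqslant1$ and $\Lambda\longrightarrow\infty$ we have $\norm{(H_0-\Lambda')u}\leqslant\Lambda\,(C/M+o(1))\norm u$ in $L^2$. If $u$ is supported in $\Omega$, it follows that
\[
Q_\Lambda(u)\leqslant\Lambda^2\left(\frac{c_0}4-\frac{c_0}2+\frac{C'}M+o(1)\right)\norm u^2.
\]
This is negative once $M$ is fixed large enough and $\Lambda$ is large. The domain contains at least $c\Lambda^{n/2}$ disjoint balls of radius $M/\sqrt\Lambda$, so $\mathcal T_\Lambda$ has at least that many negative eigenvalues. On the other hand, $Q_0$ is positive definite by unique continuation. Each of these eigenvalues therefore vanishes somewhere in $\left]0,\Lambda\right[$. This gives at least $c\Lambda^{n/2}$ transmission eigenvalues, counted with their finite multiplicities. By Theorem \ref{main} or \ref{ball}, they are non-scattering energies with the same multiplicities.

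For b), let $\widetilde G\in C^\infty(\Hn)$ equal $G$ outside $\Omega$ and in $\Omega(\log2+\varepsilon)$. By Theorem~\ref{main}, the energy $\lambda$ is not a transmission eigenvalue. The Fredholm alternative therefore gives $u\in H^2_0(\Omega)$ with $\mathcal T_\lambda(u+\widetilde G)=0$ in $\Omega$, in the sense of distributions. Then
\[
v=-\frac{(H_0-\lambda)(u+\widetilde G)}{\lambda^\nu V}\qquad\text{and}\qquad w=v-u-\widetilde G
\]
are $L^2$-solutions of \eqref{eqs} in $\Omega$. In the collar, the pair $v$, $w+G$ satisfies the hypotheses of Proposition~\ref{out}. Hence $w+G$, and with it $w$, continues to the exterior and satisfies \eqref{decay}. Extending $u$ by zero and $v$ by $w+G$, we obtain the required solutions.
\end{proof}

\end{document}
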